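\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\V}{\mathcal V}\newcommand{\D}{\mathcal D}\renewcommand{\O}{\mathcal O}
\newcommand{\M}{\mathcal M}\newcommand{\N}{\mathcal N}\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}\newcommand{\G}{\mathcal G}\renewcommand{\H}{\mathcal H}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\fB}{\mathfrak B}\newcommand{\fC}{\mathfrak C}\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}\newcommand{\fU}{\mathfrak U}\newcommand{\fE}{\mathfrak E}
\newcommand{\X}{\mathfrak X}\newcommand{\Y}{\mathfrak Y}
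\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\loc}[1]{({}^\dagger #1)}
\newcommand{\Dqc}{D_{\mathrm{qc}}}\newcommand{\Dcoh}{D_{\mathrm{coh}}}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Arithmetic $\D$-modules over Laurent series fields:\\ duality and holonomicity from three operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We prove that the coefficients of Caro's formalism of six operations for quasi-projective $k[[t]]$-schemes are holonomic and carry a self-dual t-structure whose heart has finite length. We also determine when stability under duality follows from stability under pullbacks, pushforwards and tensor products. Over $k$ it always does. Over $k((t))$ the only obstruction comes from rank one modules on the base, and when it vanishes the formalism extends over $k[[t]]$. We assume no Frobenius structure and no stability under extension of the perfect field $k$.
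\end{abstract}

\section*{Introduction}

Fix a complete discrete valuation ring $\V$ of characteristic zero whose residue field $k$ is perfect of characteristic $p>0$. Berthelot's arithmetic $\D$-modules \cite{Ber02} come with pullbacks, pushforwards, tensor products and a duality, but coherence is not preserved by all of them. To get six operations one has to choose smaller categories. We begin by recalling the available choices.

For varieties over $k$, there are the overholonomic $F$-complexes of Caro and Tsuzuki \cite{CT12}, extended to stacks by Abe \cite{Abe18}, and there are Caro's constructions without Frobenius structure \cite{Car18}. In that setting a module which is overcoherent after any base change is holonomic \cite{Car16}.

Over $k[[t]]$, following the work of Lazda and P\'al on rigid cohomology \cite{LP16}, Caro obtained six operations for quasi-projective schemes \cite[13.4.7, 14.3.2]{Car21}. He later treated differential operators relative to $\V[[t]]$ \cite{Car26}. Recently Liu proved that overconvergent $F$-isocrystals are overholonomic in the theory of \cite{Car21}, and deduced six operations for overholonomic complexes of Frobenius type \cite{Liu26}.

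The existence theorem of \cite{Car21} needs no Frobenius structure, but it has two limitations. First, it starts from coefficients which are assumed to be ``almost stable under duality''. Second, it does not show that the resulting complexes are holonomic, or that their cohomology modules are again coefficients. The t-structures of \cite[14.2.3, 14.4]{Car21} are therefore conditional, and the analogue of \cite{Car16} is left open in \cite[13.3.5]{Car21}. This paper addresses both points.

Let $S$ be the spectrum of $k$, $k((t))$ or $k[[t]]$. By a \emph{system} over $S$ we mean thick categories of coherent complexes on quasi-projective $S$-schemes which contain the constant coefficient and are stable under $f^!$, $f_+$ and $\otimes$ (see \ref{system}). Consider the following condition, which only concerns the base.
\begin{quote}
(I) If a module of rank one over the bounded Robba ring belongs to the system, then so does its inverse.
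\end{quote}

\begin{thm*}
\begin{enumerate}[(a)]
\item Every system over $k$ is stable under duality. A system over $k((t))$ is stable under duality if and only if it satisfies \textup{(I)}.
\item Every system over $k((t))$ satisfying \textup{(I)} is the generic part of a system over $k[[t]]$ which is stable under duality. A system over $k[[t]]$ is stable under duality if and only if it satisfies \textup{(I)} and contains, for each module of its generic part, the largest coherent quotient supported in $t=0$.
\item In a system stable under duality, the cohomology modules of every object are holonomic and belong to the system. On each quasi-projective scheme the coefficients carry a bounded t-structure for which duality is t-exact and whose heart is noetherian and artinian.
\end{enumerate}
\end{thm*}

This gathers \ref{duality}, \ref{tstr}, \ref{hol}, \ref{extension} and \ref{main}. Part (c) applies to every formalism produced by \cite[13.4.7]{Car21}, with no enlargement of the categories. Tensor products are essential here, since the question of \cite[13.3.5]{Car21} has a negative answer (see \ref{counter}). The theorem concerns projective frames, which are those defining the coefficients on quasi-projective schemes. We do not prove it for arbitrary couples.

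\bigskip

We now describe the six chapters. The first one recalls the operations and defines systems.

In the second chapter we show by a growth estimate that a complex with coherent tensor powers is generically an isocrystal. Kedlaya's \'etale covers \cite{Ked05} then move the problem to affine spaces.

On an affine space, a determinant has finite order up to a twist coming from the base. In the third chapter we use this to build duals and truncations out of tensor powers.

In the fourth chapter we control the dual along the boundary by a projection which is finite on the boundary. This is modelled on Deligne's finiteness arguments \cite{Del77}. The t-structure is then obtained by the gluing method of \cite[1.4]{BBD}.

The fifth chapter treats the fibre $t=0$, where no such projection exists. We bound lengths by an Euler characteristic on a cover with ample cotangent bundle. For complex perverse sheaves, this use of positivity goes back to \cite{FK00} and \cite{LMW21}.

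The last chapter gives the resulting formalism and the counterexample.

\section*{Notation}

We denote by $\pi$ a uniformizer of $\V$ and by $K$ its fraction field. We put $\fB=\Spf\V[[t]]$, for the $p$-adic topology, and $B=\Spec k[[t]]$, with closed point $s$ and generic point $\eta$. Formal schemes are separated, of finite type over $\fB$, and have locally finite $p$-bases over $\V$. They get gothic letters, and their reductions modulo $\pi$ get roman letters. Differential operators are taken over $\V$. A thick subcategory is a strictly full triangulated subcategory closed under direct summands. We follow the numbering of the March 2021 version of \cite{Car21}.

\section{Systems of coefficients}

\subsection{The operations}

\begin{empt}\label{facts}
We write $\Dqc(\X)$ for $\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}(\hD^{(\bullet)}_\X)$. Its objects are inductive systems $(\M^{(m)})$ of complexes of $\hD^{(m)}_\X$-modules, up to lim-ind-isogeny. The coherent objects form a thick subcategory $\Dcoh(\X)\cong D^{\mathrm b}_{\mathrm{coh}}(\D^\dagger_{\X,\Q})$ \cite[5.2.8, 5.2.9]{Car21}. It has a duality $\DD$ and a bounded t-structure, so idempotents split in it \cite{LC07}. A \emph{module} is an object of the heart. A module $M$ is \emph{holonomic} if $\DD M$ is a module.

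We write $\otimes$ for the completed derived tensor product over $\O$, and $f^*$ for the shift of $f^!$ which preserves $\O$. For a subscheme $Y$ we put $\Gamma_Y=\mathbb R\underline\Gamma{}^\dagger_Y$. For a divisor $T$ we have $\M\loc T=\Gamma_{X\setminus T}\M$. We use the following facts, where the numbers refer to \cite{Car21}.
\begin{enumerate}[(a)]
\item The functor $f^*$ commutes with $\otimes$. The projection formula holds, and so does base change along projections (7.2.3, 7.4.1, 10.6.11). Smooth pullbacks and proper pushforwards preserve coherence, and projective pushforwards commute with $\DD$ (7.5, 10.6.14).
\item The complex $\Gamma_Y\O$ is coherent, $\Gamma_Y\M=\Gamma_Y\O\otimes\M$, and $\Gamma_Y\Gamma_{Y'}=\Gamma_{Y\cap Y'}$. These functors fit in localization triangles, and commute with $f^!$ and $f_+$ for $f$ quasi-projective (12.2.2, 12.6.15--18).
\item Call \emph{$T$-coherent} the objects of $D^{\mathrm b}_{\mathrm{coh}}(\D^\dagger_\X\loc T_\Q)$, which is a full subcategory of $\Dqc(\X)$. The functor $\loc T$ is t-exact from coherent to $T$-coherent complexes. A $T$-coherent module embeds in the direct image of its restriction to $X\setminus T$. It lies in $\Dcoh(\X)$ as soon as it is coherent as a sheaf over $\D^\dagger_{\X,\Q}$. A coherent complex $\N$ supported in $T$ satisfies $\N=\Gamma_T\N$ and $\Hom(\N,\M\loc T)=0$ (3.3.4, 6.2.5, 6.2.6, 6.4.2, 12.1).
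\item For a closed immersion $u\colon\Y\to\X$ we have $\Gamma_Y=u_+u^!$. Moreover $u_+$ is a t-exact equivalence from $\Dcoh(\Y)$ onto the coherent complexes supported in $Y$ (12.6.16, 8.6.4).
\item Call a coherent complex \emph{lisse} if its cohomology is $\O_\Q$-coherent. Lisse modules are holonomic and locally projective over $\O_\Q$, and on them $f^*$ and $\otimes$ are the usual operations (9.1, 9.2). If $f$ is finite, and is either \'etale or radicial and surjective modulo $\pi$, then $f_+$ and $f^!$ preserve coherent complexes and lisse complexes, and are t-exact on them (11.4).
\end{enumerate}
\end{empt}

\subsection{Systems}

\begin{empt}\label{ambient}
An \emph{ambient space} is a formal scheme $\fP=\fP_0\times_\V\fB$ with $\fP_0$ smooth and projective over $\V$. Morphisms of ambient spaces are those coming from the $\fP_0$. Products, and external products $\boxtimes$, are taken over $\fB$. We denote by $i\colon\fP_0\to\fP$ the immersion $t=0$.

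If a morphism $f$ of ambient spaces maps a subscheme $Y'$ isomorphically onto $Y$, then
\begin{equation}\label{indep}
f_+\Gamma_{Y'}f^!\M\cong\Gamma_Y\M .
\end{equation}
Indeed, the projection formula reduces this to $\M=\O$, which is a case of \cite[14.2.2]{Car21}.
\end{empt}

\begin{dfn}\label{system}
Let $S\in\{s,\eta,B\}$ and write $\Gamma_S=\Gamma_{P_S}$. A \emph{system} $\fC$ over $S$ assigns to each ambient space a thick subcategory $\fC(\fP)$ of $\Dcoh(\fP)$, containing $\Gamma_S\O$, whose objects satisfy $\M\cong\Gamma_S\M$. We require stability under $\otimes$, under all $\Gamma_Y$, and under $f^!$ and $f_+$ for all morphisms of ambient spaces.

A system $\fC$ over $B$ has a \emph{special part} $\fC_s=\Gamma_s\fC$ and a \emph{generic part} $\fC_\eta=\Gamma_\eta\fC$. Through $i^!$ and $i_+$, a system over $s$ amounts to categories on the $\fP_0$ with the same stabilities. When $S=s$ we use this description, and replace $\fP$ by $\fP_0$ and $\fB$ by $\Spf\V$.
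\end{dfn}

\begin{lem}\label{generate}
Let $\G$ be a class of coherent complexes $\M\cong\Gamma_S\M$ which contains the $\Gamma_S\O$ and is stable under $\boxtimes$. Suppose that $\M\loc T$ is coherent for every $\M\in\G$ and every divisor $T$. Then $\G$ is contained in a system over $S$.
\end{lem}

\begin{proof}
The complexes $q_+\Gamma_Y\M$, with $\M\in\G$ and $q$ a projection, are coherent. By \ref{facts}(a),(b), the thick categories they generate are stable under $\Gamma_Y$, under $\boxtimes$, and under pullback and pushforward by projections. If $f$ has graph $G$, then $f^!=\mathrm{pr}_{1+}\Gamma_G\mathrm{pr}_2^!$ and $f_+=\mathrm{pr}_{2+}\Gamma_G\mathrm{pr}_1^!$. Finally $\otimes$ is the pullback of $\boxtimes$ to the diagonal.
\end{proof}

\begin{lem}\label{descent}
Let $q\colon\fP\times\fQ\to\fQ$ be a projection, $Y$ a subscheme of $P\times Q$ which is quasi-finite over $Q$, and $\N\cong\Gamma_Y\N$ a quasi-coherent complex.
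\begin{enumerate}[(a)]
\item If the diagonal is an open subset of $Y\times_QY$, then $\N$ is a direct summand of $\Gamma_Yq^!q_+\N$.
\item If $q_+\N$ belongs to a system, then so does $\N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b\colon\fP\times\fP\times\fQ\to\fP\times\fQ$ be the projections and $\Delta$ their diagonal section. Base change gives $\Gamma_Yq^!q_+\N\cong b_+\Gamma_{Y\times_QY}a^!\N$. In case (a), this has the direct summand $b_+\Gamma_{\Delta(Y)}a^!\N=b_+\Delta_+\Delta^!a^!\N=\N$.

The fibres of $Y\times_QY\to Q$ are discrete. By noetherian induction, $Q$ therefore has a finite stratification such that the hypothesis of (a) holds over each stratum. Localization triangles then give (b).
\end{proof}

\section{Tensor powers and devissage in isocrystals}

\subsection{A growth estimate}

In this subsection $\X=\Spf A$ has a $p$-basis with $d$ elements. The rings $D^{(m)}=\Gamma(\X,\hD^{(m)}_\X)$ are noetherian.

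\begin{dfn}
An inductive system $(H_m)$ of $D^{(m)}$-modules is \emph{small} if for every $m$ there are $m'\ge m$ and $c\geq0$ such that the image of $p^cH_m$ in $H_{m'}$ lies in a finitely generated $D^{(m')}$-submodule. Small inductive systems are closed under subobjects, quotients and extensions, hence also under lim-ind-isogeny. A complex $\N\in\Dqc(\X)$ is \emph{small} if $(H^j(\X,\N^{(m)}))_m$ is small for every $j$. Small complexes form a thick subcategory containing $\Dcoh(\X)$.
\end{dfn}

\begin{lem}\label{small}
\begin{enumerate}[(a)]
\item Let $M\cong M\loc T$ be a module. Every $T$-coherent quotient of $M$ is small.
\item Let $v\colon\Y\to\X$ be the closed immersion defined by part of the $p$-basis, and let $\N\in\Dqc(\Y)$. If $v_+\N$ is small, then so is $\N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The quotient and the kernel are represented by inductive systems of coherent $\hD^{(m)}(T)$-modules, which have no higher cohomology on $\X$. Apply the long exact sequence.

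(b) As a right $\hD^{(m)}_\Y$-module, $\hD^{(m)}_{\X\leftarrow\Y}$ is the completion of the free module on the divided powers of the transversal derivations. The factor generated by $1$ gives an additive map $\iota$ from $H_m=H^j(\Y,\N^{(m)})$ to $H^j(\X,v_+\N^{(m)})$, compatible with $m$. It also gives a retraction $\rho$ with $\rho(D^{(m)}_\X\iota x)\subset D^{(m)}_\Y x$. For suitable $c$ and $m'$, the image of $\iota(p^cH_m)$ spans a noetherian $D^{(m')}_\X$-module, which is generated by finitely many $\iota x_b$. Applying $\rho$, we see that the image of $p^cH_m$ lies in $\sum D^{(m')}_\Y x_b$.
\end{proof}

\begin{prop}\label{growth}
Suppose $X$ integral. Let $\M$ be a coherent complex such that $\M^{\otimes(d+1)}$ is small. Then $\M$ is lisse on a dense open subset.
\end{prop}

\begin{proof}
We may assume that $\M^{(m)}=\hD^{(m)}\otimes^{\mathbb L}_{\hD^{(m_0)}}\M^{(m_0)}$ for $m\ge m_0$, with $\M^{(m_0)}$ coherent. Fix a degree $j$ and generators $e_1,\dots,e_l$ of $H^j(\X,\M^{(m_0)})$. They generate a coherent $\hD^{(m)}$-lattice $L_m$ of $\H^j(\M^{(m)})_\Q$. Let $\xi$ be the generic point. The local ring $R=\O_{\X,\xi}$ is a discrete valuation ring with uniformizer $\pi$. We will use the formula
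\begin{equation}\label{level}
\partial^{\langle\nu\rangle_{(m)}}=a_\nu\,\partial^{\langle\nu\rangle_{(m+1)}},\qquad v_p(a_\nu)=\textstyle\sum_h\lfloor\nu_h/p^{m+1}\rfloor .
\end{equation}

1) We show that $L_{m,\xi}/\pi$ has finite dimension over $R/\pi$ for some $m$. Put $N=d+1$ and $H_m=H^{Nj}(\X,(\M^{\otimes N})^{(m)})$. Choose $c$ and $m>m_0$ such that $p^cH_{m_0}$ maps into a finitely generated $D^{(m-1)}$-submodule of $H_{m-1}$. By \eqref{level}, the image of $p^cH_{m_0}$ in $H_m/p^a$ lies in an $A$-module with $O(a^d)$ generators as $a\to\infty$.

Put $L=L_{m,\xi}$, a flat $R$-module. A bounded complex of $R$-modules is the sum of its shifted cohomology modules. Hence, for some $c'$, there is a morphism $\M^{(m)}_\xi\to L[-j]$ in $D(R)$ which induces $p^{c'}$ times the natural map on $H^j$. Its $N$th tensor power gives $A$-linear maps $\rho_a\colon H_m\to L^{\otimes N}/p^a$. They send a product of classes $x_1,\dots,x_N$ to $\pm p^{Nc'}x_1\otimes\dots\otimes x_N$.

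Suppose that $L/\pi$ has infinite dimension. Let $F_r\subset L/\pi$ be the span of the $\partial^{\langle\nu\rangle_{(m)}}e_b$ with $|\nu|\le r$. The ring $\D^{(m)}_X$ is generated by operators of order at most $p^m$, so $F_r\neq F_{r+p^m}$. Thus at least $r/p^m$ of these elements, say $y_1,y_2,\dots$, are independent modulo $\pi$. By \eqref{level}, each $p^ry_b$ comes from $H^j(\X,\M^{(m_0)})$.

Take $a=c+Nc'+Nr+1$. The $R$-span of $\rho_a(p^cH_{m_0})$ contains all the elements $p^{a-1}y_{b_1}\otimes\dots\otimes y_{b_N}$. They generate a free $R/p$-module of rank at least $(r/p^m)^N$. Over $R$, passing to a submodule does not increase the number of generators. We get $r^{d+1}=O(r^d)$, a contradiction.

2) Let $V_m$ be the Banach space over $\widehat R[1/p]$ obtained by completing $L_{m,\xi}$ and inverting $p$. The transition maps have dense image. By 1), for $m$ large the $V_m$ have finite dimension and the transition maps are bijective. Fix such an $m$.

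Choose finitely many sections which generate $L_m/\pi$ over $\D^{(m)}_X$ and span its generic stalk. On a dense open subset their $\O_X$-span is stable under the generators of $\D^{(m)}_X$, so it equals $L_m/\pi$. By completeness, $L_m$ is free of finite rank over $\O$ on some dense affine open $\fU$. Then $L_m(\fU)_\Q$ embeds isometrically in $V_m$.

For $m'\ge m$ the operators $\partial^{\langle\nu\rangle_{(m')}}$ are uniformly bounded on $V_{m'}\cong V_m$, hence on $L_m(\fU)_\Q$. So the action on $L_{m,\Q}|_\fU$ extends to $\D^\dagger_{\fU,\Q}$. By \cite[9.1.2]{Car21}, this module equals its extension of scalars to $\D^\dagger_{\fU,\Q}$, which is $\H^j\M|_\fU$.
\end{proof}

\subsection{Overconvergence}

For smooth formal $\V$-schemes the next lemma is due to Berthelot. We include a proof in our setting. Let $T$ be a divisor of $X$, and put $\cA=\O_\X\loc T_\Q$.

\begin{lem}\label{overconv}
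A $T$-coherent module $E$ which is lisse on $U=X\setminus T$ is locally projective of finite type over $\cA$.
\end{lem}

\begin{proof}
We may assume that $\X$ is affine with a $p$-basis and that $T=V(f)$. Put $\cB_a=\widehat\cB^{(a)}(T)$ and $\D_{m,a}=\cB_a\widehat\otimes\hD^{(m)}$ for $a\ge m$. Choose a model of $E$ of finite level. Let $N_{m,a}$ be its extension to $\D_{m,a}$, divided by its $p$-torsion.

For $m$ large, $N_{m,m}|_U$ is an $\O$-coherent topologically nilpotent lattice of $E|_U$ \cite[9.1.4, 9.1.5]{Car21}. Fix such an $m$ and generators $e_j$. There are $h\ge m$ and $b$ with $f^b\partial_l^{\langle p^h\rangle}e_j\in p^2N_{m,m}$ for all $l,j$. For $a$ large, $f^b$ divides $p$ in $\cB_a$, so $\partial_l^{\langle p^h\rangle}e_j\in pN_{m,a}$. Hence the $\partial^{\langle\nu\rangle}e_j$ with all $\nu_l<p^h$ generate $N_{m,a}/p$ over $\cB_a$. By completeness $N_{m,a}$ is $\cB_a$-coherent. Therefore $E_m=\varinjlim_a(N_{m,a})_\Q=\cA\otimes_{\cB_a}N_{m,a}$ is $\cA$-coherent.

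The direct image of $\O_{\fU,\Q}$ is faithfully flat over $\cA$ \cite[3.3.4]{Car21}. So the $E_m$ are locally projective and the maps $E_m\to E_{m+1}$ are bijective, because this holds on $U$. Their limit is $E$.
\end{proof}

\begin{empt}\label{spencer}
Let $E,E'$ be as in \ref{overconv}. The Spencer complex $\D^\dagger\loc T_\Q\otimes_\cA(\wedge^\bullet\mathcal T\otimes E)$ has $T$-coherent terms. It resolves $E$ on $U$ by \cite[9.1.2]{Car21}, hence everywhere. This gives
\begin{equation}\label{ext}
\Hom(E,E'[j])=H^j\bigl(\X,\Omega^\bullet\otimes\mathcal Hom_\cA(E,E')\bigr).
\end{equation}
If $E$ is coherent, then $(\DD E)\loc T$ is the Spencer complex of $E^\vee=\mathcal Hom_\cA(E,\cA)$. It is concentrated in degree zero and lisse on $U$. The natural map to it from $E^\vee$ is bijective on $U$, hence everywhere by \ref{overconv}.
\end{empt}

\subsection{Charts}

In this subsection and in the next chapter, $\fC$ is a system over $S\in\{s,\eta\}$. We denote by $\cC_n$ the category of those $\E\in\fC(\hP^n)$ which are lisse on $\A^n_S$ and satisfy $\E\cong\Gamma_{\A^n_S}\E$. It is thick and stable under $\otimes$.

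\begin{dfn}
A \emph{chart} is an integral affine subscheme $Y$ of $P_S$ with a $p$-basis, together with a finite $S$-morphism $\phi\colon Y\to\A^n_S$ which is a radicial surjection followed by an \'etale cover. Let $G\subset P\times\PP^n$ be the graph and $\varpi,q$ the two projections. We put $\phi_+=q_+\Gamma_G\varpi^!$ and $\phi^!=\varpi_+\Gamma_Gq^!$. We fix a lifting $u\colon\Y\to\fP$ of the immersion \cite[1.3.8]{Car21}, and say that $\M$ is \emph{lisse on $Y$} if $u^!\M$ is lisse.
\end{dfn}

\begin{prop}\label{chart}
Let $\M\in\fC(\fP)$. Every integral subscheme $Z$ of $P_S$ contains a dense open chart $Y$ on which $\M$ is lisse. For such a chart, $\phi_+\M\in\cC_n$, and $\Gamma_Y\M$ is a direct summand of $\phi^!\phi_+\M$. If $E\in\cC_n$ is a module, then $\phi^!E$ is concentrated in degree zero outside $\overline Y\setminus Y$.
\end{prop}

\begin{proof}
The Frobenius of $Z$ is finite, so a $p$-basis of its function field is a $p$-basis of a dense affine open subset. There the complexes $u^!(\M^{\otimes N})$ are coherent by \ref{facts}(d). Up to a shift they are the tensor powers of $u^!\M$. By \ref{growth}, $u^!\M$ is generically lisse.

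After shrinking, $Z$ is finite and radicial over a smooth integral $S$-scheme $Z_1$. A dense open subset of $Z_1$ is finite \'etale over $\A^n_S$ \cite[Theorem 1]{Ked05}. Its inverse image is the required chart.

Lift $\phi$ to $\tilde\phi\colon\Y\to\hP^n$ and apply \ref{facts}(d) to the immersion $(u,\tilde\phi)$. Over $\A^n_S$ we get $\phi_+\M=\tilde\phi_+u^!\M$. Outside $\overline Y\setminus Y$ we get $\phi^!E=u_+\tilde\phi^!E$. So \ref{facts}(e) gives the assertions on $\phi_+\M$ and $\phi^!E$. The remaining one follows from \ref{descent}(a), applied to $\Gamma_G\varpi^!\M$, and from \eqref{indep}.
\end{proof}

\section{Isocrystals on affine spaces}

\subsection{Rank one}

\begin{empt}\label{kunneth}
Let $T_\infty$ be the divisor complementary to $\A^n_S$ in the reduction of $\hP^n$, and put $\cA=\O\loc{T_\infty}_\Q$. By \ref{overconv}, the cohomology of an object of $\cC_n$ consists of locally projective $\cA$-modules with integrable connection. By \eqref{ext}, morphisms between such modules are the horizontal $\cA$-linear maps. The natural map
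\[
\textstyle\bigoplus_{a+b=j}\H^a\M\otimes_\cA\H^b\N\longrightarrow\H^j(\M\otimes\N)
\]
is bijective on $\A^n_S$, hence everywhere. For the same reason, $0^*\colon\cC_n\to\cC_0$ is the usual restriction to the origin on cohomology modules.

For $S=\eta$ and $n=0$, the sections of $\cA$ form the bounded Robba ring. Condition (I) says that \emph{every module of rank one in $\cC_0$ has its inverse in $\cC_0$}. It always holds for $S=s$. For a system over $B$ it refers to the generic part.
\end{empt}

\begin{lem}\label{torsion}
Let $L$ be an invertible $\cA$-module with integrable connection whose restriction to the origin is trivial. Then $L^{\otimes h}$ is trivial for some $h\geq1$.
\end{lem}

\begin{proof}
Let $x=(x_1,\dots,x_n)$. Let $R$ be the $\pi$-adic weak completion of the $\V$-algebra $\V[x]$ if $S=s$, and of the $\V[[t]]$-algebra $\V[[t]][t^{-1},x]$ if $S=\eta$. Then $R[1/p]$ is the union of the rings of functions on the affinoids $W_N$ defined by $|\pi x_j^N|\le1$ and, if $S=\eta$, by $|\pi|\le|t^N|$. These are cofinal among strict neighbourhoods of the tube of $\A^n_S$. So $L$ comes from a line bundle on some $W_N$ \cite[3.3.5]{Car21}, hence from an invertible $R[1/p]$-module.

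The ring $R$ is noetherian \cite{Ful69} and $\pi$ is a nonzerodivisor in its Jacobson radical. The quotient $R/\pi$ is a polynomial ring over a field. Thus $R$ is regular and $\Pic R=0$, so $\Pic R[1/p]=0$.

The connection is therefore given by a closed form $\omega$. Termwise integration in $x$ preserves overconvergence, so $\omega=0^*\omega+dg$ with $g\in R[1/p]$. Choose $h$ with $hg\in p^2R$. Then $\exp(hg)$ is a unit of $R$, and it identifies $L^{\otimes h}$ with the pullback of $0^*L^{\otimes h}$.
\end{proof}

\subsection{Truncations and duals from tensor powers}

\begin{prop}\label{affine}
Suppose that $\fC$ satisfies \textup{(I)}. Then $\cC_n$ is stable under the functors $\H^j$ and $\E\mapsto(\DD\E)\loc{T_\infty}$.
\end{prop}

\begin{proof}
1) Suppose $n=0$. The base is a local space and its de Rham complex has length at most one. So \eqref{ext} vanishes for $j\ge2$, and every object of $\cC_0$ is the sum of its shifted cohomology modules. These belong to $\cC_0$.

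2) Let $\M\in\cC_n\cap D^{\le0}$, and suppose that $E=\H^0\M$ has rank $r>0$. Let $\wedge^r\M\in\cC_n$ be the image of the antisymmetrizer of $\M^{\otimes r}$. By 1), the rank one module $L=\H^0(0^*\wedge^r\M)$ lies in $\cC_0$. By (I) so does $L^{-1}$, which we pull back to $\hP^n$. By \ref{torsion}, for some $h\geq 1$ the object $\N=(L^{-1}\otimes\wedge^r\M)^{\otimes h}$ satisfies $\H^0\N\cong\cA$. We get a triangle
\[
\K=\tau_{<0}\N\longrightarrow\N\xrightarrow{\ \epsilon\ }\cA ,
\]
which shows that $\K\in\cC_n$.

Write $\N=\N'\otimes\wedge^r\M$. Let $\sigma$ be the endomorphism of $\wedge^r\M\otimes\M$ obtained by including it in $\M^{\otimes(r+1)}$, exchanging the first and last factors, and projecting back. Consider the composite
\[
\theta\colon\ \K\otimes\M\longrightarrow\N\otimes\M\xrightarrow{\ 1\otimes\sigma\ }\N\otimes\M\xrightarrow{\ \epsilon\otimes1\ }\M .
\]

3) Suppose that $\H^j\M=0$ for $-a<j<0$, where $a\ge1$. Then $\K\otimes\M\in D^{\le-a}$ by \ref{kunneth}. We claim that $\H^{-a}(\theta)$ is surjective.

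The map is $\cA$-linear, so we may localize the ring of sections and assume that $E$ has a basis $e_1,\dots,e_r$. Choose $w\in\H^0\N'$ with $\epsilon(w\otimes e_1\wedge\dots\wedge e_r)=1$. For $y\in\H^{-a}\M$ we have
\[
\theta\bigl(w\otimes(y\wedge e_2\wedge\dots\wedge e_r)\otimes e_1\bigr)=y/r .
\]
Indeed, $\epsilon$ kills the terms in which $y$ stays among the first $r$ factors. Only the $(r-1)!$ terms of the antisymmetrizer with $y$ in first position remain, and each contributes $y/r!$. This proves the claim.

4) The cone of $\theta$ lies in $\cC_n\cap D^{\leq 0}$. Its $\H^0$ is $E$, and its $\H^j$ vanish for $-a\le j<0$. Start from $a=1$ and repeat the construction. For every $a$ we obtain $\M_a\in\cC_n$ with $\tau_{\geq-a}\M_a\cong E$.

The groups \eqref{ext} vanish for $j$ beyond a bound depending only on $n$. For $a$ large the connecting map $E\to(\tau_{<0}\M_a)[1]$ is therefore zero. So $E$ is a direct summand of $\M_a$ and belongs to $\cC_n$. Then $\tau_{<0}\M\in\cC_n$, and induction on the amplitude shows that all $\H^j\M$ belong to $\cC_n$.

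5) It remains to treat the dual of a module $E\in\cC_n$. Apply 2) to $\M=E$. Then $\N'\cong(\det E)^{-1}$, so $E^\vee\cong\N'\otimes\wedge^{r-1}E$ lies in $\cC_n$. We conclude by \ref{spencer}.
\end{proof}

\section{Stability under duality and cohomology}

\subsection{Duality over a field}

For $\M$ in a system and $Y$ a subscheme, we put $\DD_Y\M=\Gamma_Y\DD\Gamma_Y\M$, and $\DD_S=\DD_{P_S}$. A system over $S$ is \emph{stable under duality} if it is stable under $\DD_S$. Since $\DD$ preserves supports, $\DD_S$ is then an anti-involution of the system. For the same reason $\DD_{Y_1}=\Gamma_{Y_1}\DD_Y$ when $Y_1$ is open in $Y$.

Suppose that a morphism $f$ of ambient spaces induces a proper map $Y'\to Y$. Then $\overline{Y'}\cap f^{-1}(Y)=Y'$, and relative duality gives
\begin{equation}\label{reldual}
f_+\DD_{Y'}\M\cong\DD_Yf_+\Gamma_{Y'}\M .
\end{equation}

\begin{thm}\label{duality}
Every system over $s$ is stable under duality. A system over $\eta$ is stable under duality if and only if it satisfies \textup{(I)}.
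\end{thm}

\begin{proof}
Condition (I) is necessary by \ref{spencer}. Assume it. We prove $\DD_S\M\in\fC$, on all ambient spaces at once, by induction on the dimension $n$ of the support of $\M$ in $P_S$. It is enough to find, in each $n$-dimensional component $Z$ of the support, a dense open $Y_1$ with $\DD_S\Gamma_{Y_1}\M\in\fC$.

1) Take a chart $Y\subset Z$ as in \ref{chart}, disjoint from the other components. Let $G$ be its graph and put $\M'=\Gamma_G\varpi^!\M$. By \eqref{reldual} and \ref{affine}, $q_+\DD_G\M'=\DD_{\A^n_S}\phi_+\M$ lies in $\fC$. By \ref{descent}, so does $\DD_G\M'$. Applying $\varpi_+$ gives $\DD_Y\M\in\fC$. This settles the case $n=0$, where $Y=Z$.

2) Let $n\ge1$. The boundary $Z\setminus Y$ has dimension less than $n$. So some ample line bundle on $Z$ has $n$ sections with no common zero on the boundary. Their common zero locus $\beta$ is proper and lies in the affine scheme $Y$, so it is finite. The sections define $g\colon Z\setminus\beta\to\PP^{n-1}_S$, which is finite on $Z\setminus Y$.

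Put $Y_1=Y\setminus\beta$. Now let $G\subset P\times\PP^{n-1}$ be the graph of $g|_{Y_1}$, and let $\overline G$ be its closure over $S$. The set $\overline G\setminus G$ is contained in the union of $\beta\times\PP^{n-1}$ and of the graph of $g|_{Z\setminus Y}$. Hence it is finite over $\PP^{n-1}_S$.

Denote again the projections by $\varpi,q$, and put $\M'=\Gamma_G\varpi^!\M$. By 1), $\varpi_+\DD_G\M'=\DD_{Y_1}\M$ lies in $\fC$. So $\DD_G\M'\in\fC$ by \ref{descent}. Consider the triangle of quasi-coherent complexes
\[
\N=\Gamma_{\overline G\setminus G}\DD\M'\longrightarrow\DD_S\M'\longrightarrow\DD_G\M' .
\]
By induction, $q_+\DD_S\M'=\DD_Sq_+\M'$ lies in $\fC$. Thus $q_+\N\in\fC$, and $\N\in\fC$ by \ref{descent}. It follows that $\DD_S\M'\in\fC$. Applying $\varpi_+$ gives $\DD_S\Gamma_{Y_1}\M\in\fC$.
\end{proof}

\subsection{The t-structure}

\begin{lem}\label{right}
Let $\M\cong\M\loc T$ be coherent. If $\DD\M$ lies in $D^{\le0}$ outside $T$, then it does so everywhere.
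\end{lem}

\begin{proof}
The dual of $\DD\M\to\tau_{>0}\DD\M$ is a map to $\M$ from a complex supported in $T$. It vanishes by \ref{facts}(c).
\end{proof}

\begin{thm}\label{tstr}
Let $\fC$ be a system over $S\in\{s,\eta,B\}$ which is stable under duality. Then $\fC$ is stable under truncations, and $\DD_S$ exchanges $\fC\cap D^{\le0}$ and $\fC\cap D^{\ge0}$. The modules of $\fC(\fP)$ form a noetherian and artinian abelian category.
\end{thm}

\begin{proof}
Condition (I) holds by \ref{duality}. We use noetherian induction on the support $Z\subset P_S$ of $\M\in\fC(\fP)$, assuming all assertions for smaller supports.

0) Apply \ref{chart} at a generic point of $Z$. If $S=B$, use the part of $\fC$ over the corresponding fibre. Choose a divisor $T$, containing $P_s$ if $S=\eta$, such that $Z\setminus T$ is a nonempty open subset of the chart. Outside $T$ the cohomology of $\M$ is holonomic.

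The functor $E\mapsto(\phi^!E)\loc T$ sends modules of $\cC_n$ to modules of $\fC$. Moreover $\M\loc T$ is a direct summand of $(\phi^!\phi_+\M)\loc T$. By \ref{affine}, the truncations of $\M\loc T$ therefore belong to $\fC$.

1) Let $\M\in D^{\ge0}$. Then $\Gamma_T\M$ and $\M\loc T$ lie in $D^{\ge0}$. Their duals lie in $D^{\le0}$, by induction and by \ref{right} respectively. Hence $\DD_S\M\in D^{\le0}$.

2) Let $\M\in D^{\le0}$ and $\N=\DD_S\M$. Then $\N\loc T\in D^{\ge0}$, so $\tau_{<0}\N=\tau_{<0}\Gamma_T\N$. By induction this object lies in $\fC$ and its dual lies in $D^{>0}$. The dual of $\tau_{<0}\N\to\N$ is thus zero, which gives $\N\in D^{\ge0}$.

3) Let $\M$ be arbitrary, and let $\K\in\fC$ be the fibre of $\M\to\tau_{>0}(\M\loc T)$. Then $\tau_{\le0}\K=\tau_{\le0}\M$, and $\K$ equals $\tau_{\le0}\M$ outside $T$. In particular $(\DD_S\K)\loc T\in D^{\ge0}$. In the triangle
\[
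\DD_S\bigl((\DD_S\K)\loc T\bigr)\longrightarrow\K\longrightarrow\DD_S\Gamma_T\DD_S\K ,
\]
the first term lies in $D^{\le0}$ by 1). So $\tau_{>0}\K=\tau_{>0}\DD_S\Gamma_T\DD_S\K$, which lies in $\fC$ by induction. Therefore $\tau_{\le0}\M\in\fC$.

4) Let $M_1\subset M_2\subset\cdots$ be submodules in $\fC$ of a module $\M=M$. Outside $T$ they correspond to submodules of a lisse module, so we may assume that they agree there. Then the $M_j/M_1$ lie in $\H^0\Gamma_T(M/M_1)$, which is noetherian by induction. So $M$ is noetherian. By duality it is artinian.
\end{proof}

\section{Extension across the special fibre}

In the first two subsections, $\fC$ is a system over $\eta$ satisfying (I). By \ref{duality} and \ref{tstr} it is stable under truncations, and $M\mapsto M^*=\DD_\eta M$ is an involution on its modules.

\subsection{Quotients supported in the special fibre}

\begin{empt}\label{grade}
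The \emph{grade} of a module $M$ is the least $j$ with $\mathcal Ext^j(M,\D^\dagger_\Q)\ne0$. On an affine with a $p$-basis, the graded ring of $D^{(m)}/\pi$ for the order filtration is commutative and Gorenstein. So $D^{(m)}_\Q$ is Auslander--Gorenstein \cite{Bjo89}. The transition maps between levels are flat, so two consequences pass to $\D^\dagger_\Q$. First, $\mathcal Ext^j(M,\D^\dagger_\Q)$ has grade at least $j$. Second, the grade of an extension is the minimum of the grades of its two terms.

On a smooth formal $\V$-scheme of dimension $d$, we also use Bernstein's inequality and the homological criterion (see \cite{Vir00} and \cite[\S\S1--2]{Car11}). Every model of finite level of a nonzero module has a characteristic variety of dimension at least $d$. One always has $\DD M\in D^{\le0}$, so $M$ is holonomic if and only if its grade is at least $d$. In that case its models of large level have characteristic varieties of dimension at most $d$.
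\end{empt}

\begin{empt}\label{psi}
For a module $M\in\fC(\fP)$ there is a triangle of coherent complexes
\begin{equation}\label{tri}
\DD(M^*)\longrightarrow M\longrightarrow\DD\Gamma_s\DD M ,
\end{equation}
and $\DD(M^*)\in D^{\le0}$ by \ref{right}. So $\Psi M=\H^0\DD\Gamma_s\DD M$ is a quotient of $M$. By duality and \ref{facts}(c), on any open subset, $\DD(M^*)$ has no nonzero map to a module supported in $P_s$. Thus $\Psi M$ is the largest coherent quotient of $M$ supported in $P_s$, and this remains true on open subsets.

Let $\G$ be the class of modules $Q$ on the various $\fP_0$ such that $i_+Q$ is a quotient of a module of $\fC$. It is closed under coherent quotients and under pushforward by closed immersions. It contains $\O$, since $i_+\O=\O\loc{P_s}/\O$.
\end{empt}

\begin{lem}\label{box}
The class $\G$ is stable under $\boxtimes$.
\end{lem}

\begin{proof}
Let $N$ and $N'$ be the kernels of surjections $M\to i_+Q$ and $M'\to i_+Q'$, with $M,M'\in\fC$. Then $\Gamma_\eta N=M$ and $\Gamma_sN=i_+Q[-1]$, that is, $i^*N=Q$. The same holds for $N'$. The localization triangle of $N\boxtimes N'$ is therefore
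\[
N\boxtimes N'\longrightarrow M\boxtimes M'\longrightarrow i_+(Q\boxtimes Q').
\]
The last term is a module \cite[10.6.7]{Car21}, so all terms are coherent. Local free resolutions of $N$ and $N'$ show that $N\boxtimes N'\in D^{\le0}$. Hence $\H^0(M\boxtimes M')$, which lies in $\fC$, maps onto $i_+(Q\boxtimes Q')$.
\end{proof}

\begin{prop}\label{hol}
The modules of $\G$ and the modules of $\fC$ are holonomic.
\end{prop}

\begin{proof}
1) Let $i_+Q$ be a quotient of $M\in\fC$. For a divisor $T$, the $T$-coherent module $(i_+Q)\loc T$ is a quotient of $M\loc T\in\fC$. By \ref{small}(a) it is small on every affine open subset with a $p$-basis. By localization triangles, the same holds for every $\Gamma_Wi_+Q$.

2) Let $Q\in\G$ be nonzero. On a suitable open subset, $Q=u_+Q_0$, where $u\colon\Y\to\fP_0$ is an immersion, $Y$ is smooth and integral, and $Q_0$ has support $Y$. Let $v\colon\Y\to\fP_0^N\times\fB$ be the diagonal immersion into the fibre $t=0$. Near the image of $v$, the complex $\Gamma_{v(Y)}i_+(Q^{\boxtimes N})$ is a shift of $v_+(Q_0^{\otimes N})$.

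By \ref{box}, 1) and \ref{small}(b), $Q_0^{\otimes N}$ is small on a dense affine open subset. By \ref{growth}, $Q_0$ is generically lisse. So there is an open subset on which $Q$ is nonzero and holonomic.

3) Let $Q\in\G$. By \ref{grade}, $H=\H^0\DD Q$ is holonomic. The dual of $\DD Q\to H$ is a map $\DD H\to Q$, which is bijective wherever $Q$ is holonomic. Let $Q'\in\G$ be its cokernel. On an open subset where $Q'$ is holonomic, $Q$ is holonomic by \ref{grade}, so $Q'$ vanishes there. By 2) we get $Q'=0$, and $Q$ is holonomic.

4) Let $M\in\fC(\fP)$ be a module, and let $d$ be the cardinality of the $p$-bases of $\fP$. By \eqref{tri}, $M$ is an extension of $\Psi M$ by a quotient of $\H^0\DD(M^*)$. Both have grade at least $d$, by 3) and \ref{grade}. So $\DD M\in D^{\ge0}$, while $\DD M\in D^{\le0}$ by \ref{right}.
\end{proof}

\subsection{Bounding lengths}

We say that a module $Q$ has \emph{bounded length} if the lengths of the chains of coherent submodules of $Q|_\fU$ are bounded independently of the open subset $\fU$.

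\begin{lem}\label{index}
Let $f\colon\X\to\Spf\V$ be smooth and projective of dimension $d$, with $\Omega^1_X$ ample. Every holonomic module $Q$ on $\X$ has bounded length.
\end{lem}

\begin{proof}
Let $\chi$ be the Euler characteristic of $f_+Q$. For $m$ large, let $L$ be a $p$-torsion free coherent $\hD^{(m)}$-model of $Q$. Then $f^{(m)}_+L$ is a perfect complex of $\V$-modules, with generic fibre $f_+Q$ and special fibre $f^{(m)}_+(L/\pi)$ \cite[3.5]{Ber02}. Frobenius descent commutes with pushforward \cite[2.3.6, 3.4.4]{Ber00}. It turns $L/\pi$ into a coherent $\D^{(0)}$-module $L'$ on the Frobenius twist $X'$, and $f_+^{(0)}L'$ has Euler characteristic $\chi$.

Choose a good filtration of $L'$. The support of $\gr L'$ in $T^*X'$ has dimension at most $d$. Let $\sum n_\Lambda[\Lambda]$ be its $d$-dimensional cycle. The graded de Rham complex is the Koszul complex computing the derived restriction of $\omega\otimes\gr L'$ to the zero section. As in the index formula of \cite[5.4]{Ber02}, we get
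\[
\chi=\sum n_\Lambda\deg([\Lambda]\cdot[X']).
\]
Since $\Omega^1_{X'}$ is ample, each of these degrees is positive, by the theorem of Fulton and Lazarsfeld \cite[Theorem 12.1]{Ful98}. Hence $\sum n_\Lambda\le\chi$ for all large $m$.

A chain of length $\ell$ in $Q|_\fU$ comes from some large level $m$, and induces a filtration of $L'$ over the twist of $U$. By Bernstein's inequality, each of its $\ell$ quotients contributes to the $d$-dimensional cycle. So $\ell\le\chi$.
\end{proof}

\begin{lem}\label{length}
Every $Q\in\G$ has bounded length.
\end{lem}

\begin{proof}
After a closed immersion we may assume $\fP_0=\hP^d_\V$ with $d\geq1$. Let $x$ be a closed point. By Xie's theorem \cite{Xie18}, valid over any infinite field, there is a smooth complete intersection of dimension $d$ over $\bar k$ with ample cotangent bundle. A general linear projection to $\PP^d$ is finite and generically \'etale. After composing with an automorphism, it is \'etale at some point over $x$.

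These data are defined over a finite extension of $k$, and they lift to the corresponding unramified extension of $\V$. We get $g\colon\X_0\to\fP_0$, with $\X_0$ as in \ref{index}. Let $\fU$ be its \'etale locus.

Let $i_+Q$ be a quotient of $M\in\fC$, and write $\Psi(\H^0g^*M)=i_+Q'$. By \ref{psi}, $g^*Q|_\fU$ is a quotient of $Q'|_\fU$. By \ref{hol} and \ref{index}, $Q'$ has bounded length. Pullback by an \'etale surjection is exact and faithful on coherent modules. So $Q$ has bounded length on $g(\fU)$. Finitely many such open subsets cover $\fP_0$.
\end{proof}

\begin{prop}\label{coherent}
For every $Q\in\G$ and every divisor $T_0$, the complex $Q\loc{T_0}$ is coherent.
\end{prop}

\begin{proof}
Let $i_+Q$ be a quotient of $M\in\fC$. Put $T=T_0\times B$ and $M'=M\loc T\in\fC$. Let $N$ be the $T$-coherent kernel of $M'\to(i_+Q)\loc T$. By \ref{facts}(c),(d), it is enough to prove that the sheaf $N$ is locally finitely generated over $\D^\dagger_\Q$.

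1) Let $N'$ be the coherent kernel of $M'\to\Psi M'$. The map $N'\to(i_+Q)\loc T$ vanishes outside $T$ by \ref{psi}, hence everywhere. So $N'\subset N$. Let $\fU=\fU_0\times\fB$ be affine. By \ref{length}, $(\Psi M')(\fU)$ is a noetherian $\D^\dagger_\Q(\fU)$-module, and it contains $N(\fU)/N'(\fU)$. Thus $N(\fU)$ has finitely many generators $e_1,\dots,e_l$ over $\D^\dagger_\Q(\fU)$.

2) We check that they generate the sheaf $N|_\fU$. Write $N=\varinjlim N^{(m)}$, with $N^{(m)}$ coherent over $\hD^{(m)}(T)_\Q$ and $m$ so large that the $e_j$ lift. For $m'\ge m$ consider the Banach space
\[
W_{m'}=\Bigl\{(x,P_1,\dots,P_l)\in N^{(m)}(\fU)\times\hD^{(m')}_\Q(\fU)^l\ :\ x=\textstyle\sum_jP_je_j\text{ in }N^{(m')}(\fU)\Bigr\}.
\]
The images of the $W_{m'}$ cover $N^{(m)}(\fU)$. By the Baire and open mapping theorems, one of the maps $W_{m'}\to N^{(m)}(\fU)$ is surjective and open.

A section of $N^{(m)}$ over a principal open subset $D(f)$ has the form $\sum_nf^{-n}x_n$, with $x_n\to0$ in $N^{(m)}(\fU)$. Write $x_n=\sum_jP_{n,j}e_j$ with $P_{n,j}\to0$. The image of the section in $N^{(m')}$ is $\sum_j(\sum_nf^{-n}P_{n,j})e_j$, as required.
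\end{proof}

\subsection{Duality over $k[[t]]$}

\begin{thm}\label{extension}
\begin{enumerate}[(a)]
\item A system $\fC$ over $B$ is stable under duality if and only if it satisfies \textup{(I)} and contains $\Psi M$ for every module $M$ of $\fC_\eta$.
\item Every system over $\eta$ satisfying \textup{(I)} is the generic part of a system over $B$ which is stable under duality.
\item Let $\fC$ be a system over $B$ satisfying \textup{(I)}. Suppose that whenever $i_+Q\in\fC$, the pullback of $Q$ by $\mathrm{pr}\colon\fP\to\fP_0$ lies in $\fC$. Then $\fC$ is contained in a system stable under duality with the same generic part.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The conditions are necessary by \ref{duality} and \ref{tstr}. Conversely, $\fC_s$ is stable under $\DD$ by \ref{duality}. It remains to show that $\DD(M^*)\in\fC$ for every module $M\in\fC_\eta$.

By \ref{hol}, the first two terms of \eqref{tri} are modules. So the third has cohomology $\Psi M$ in degree $0$ and a submodule $N$ of $\DD(M^*)$ in degree $-1$. Both are supported in $P_s$, and both are holonomic by \ref{grade}. The dual of the third term is $\Gamma_s\DD M$, the fibre of $\DD M\to M^*$. Taking $\H^1$ gives $\DD N\cong\Psi(M^*)$. Hence $N\in\fC_s$, and \eqref{tri} shows that $\DD(M^*)\in\fC$.

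(b) Let $\fC$ be the given system. By \ref{box}, \ref{coherent} and \ref{generate}, the class $\G$ lies in a system $\mathfrak N$ over $s$. The complexes $\M$ with $\Gamma_\eta\M\in\fC$ and $\Gamma_s\M\in\mathfrak N$ form a system over $B$, by \ref{facts}(b). It satisfies the conditions of (a).

(c) If $i_+Q$ is a module of $\fC_s$, then it is a quotient of $\H^0\Gamma_\eta\mathrm{pr}^*Q\in\fC_\eta$, so $Q\in\G$. By \ref{tstr}, $\fC_s$ is generated by its modules. Thus $\fC$ lies in the system built from $\fC_\eta$ in (b).
\end{proof}

\section{Six operations with holonomic coefficients}

\subsection{The formalism over quasi-projective schemes}

Let $\fC$ be a system over $S$ and $Y$ a quasi-projective $S$-scheme. Embed $Y$ in an ambient space $\fP$, and let $\fC(Y)$ consist of the $\M\in\fC(\fP)$ with $\M\cong\Gamma_Y\M$. Every morphism $Y'\to Y$ is induced by a projection of ambient spaces. If $\fC$ is stable under duality, the constructions of \cite[14.2, 14.3.2]{Car21} therefore apply. They show that $\fC(Y)$ does not depend on the embedding, and they provide $f^!$, $f^+$, $f_+$, $f_!$, the tensor product and $\DD_Y$.

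\begin{thm}\label{main}
Let $\fC$ be a system stable under duality, for instance the restriction to ambient spaces of any of the data produced by \cite[13.4.7]{Car21}. For every quasi-projective $Y$, the objects of $\fC(Y)$ have holonomic cohomology. The objects lying in $D^{\le0}$ (resp.\ $D^{\geq0}$) outside $\overline Y\setminus Y$ define a bounded t-structure on $\fC(Y)$. The functor $\DD_Y$ is t-exact, and every object of the heart has finite length.
\end{thm}

\begin{proof}
The data of \cite[13.4.7]{Car21} have all the stabilities of \ref{system} and are stable under duality. Holonomicity follows from \ref{tstr}, together with \ref{hol} when $S=\eta$. For $Y$ closed in $P_S$, the other assertions are in \ref{tstr}.

In general, take the closure $\overline Y$ in $P_S$. Then $\Gamma_Y$ identifies $\fC(Y)$ with the Verdier quotient of $\fC(\overline Y)$ by $\fC(\overline Y\setminus Y)$. The latter consists of the complexes whose cohomology is supported in $\overline Y\setminus Y$. This condition defines a Serre subcategory of the heart which is stable under duality. So the quotient inherits a t-structure whose heart is the Serre quotient, and the assertions follow.
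\end{proof}

\begin{cor}
Let $\M$ be a coherent complex on a smooth projective formal $\V$-scheme. If all the external powers $\M^{\boxtimes N}$ are overcoherent, then $\M$ has holonomic cohomology and belongs to a formalism of six operations over $k$ as in \ref{main}.
\end{cor}

\begin{proof}
Apply \ref{generate} to the external products of copies of $\M$ and of constant coefficients. Then use \ref{duality} and \ref{main}.
\end{proof}

\subsection{Overcoherence does not imply holonomicity}

Recall that a complex on $\X$ is \emph{overcoherent} if it stays coherent after pullback to $\X\times_\V\mathfrak Z$, for any smooth $\mathfrak Z$, followed by localization outside any divisor \cite[12.2.1]{Car21}.

\begin{prop}\label{counter}
Let $\fE$ be the open formal subscheme $t\ne0$ of $\fB$. The module $D=\D^\dagger_{\fE,\Q}$ is overcoherent after any base change, but it is not holonomic.
\end{prop}

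\begin{proof}
The dual of $D$ is concentrated in degree $-1$, so $D$ is not holonomic. A base change only replaces $\V$ by another ring of the same kind. So it is enough to prove overcoherence.

Let $a\colon\X\to\fE$ be smooth, with $X$ affine and integral, and let $T$ be a divisor. The proof of \cite[11.5.4]{Car21} exhibits $\O\loc T$ as a direct summand of a shift of $f_+\Gamma_{X'\setminus T'}\O$, after a finite extension of $\V$ which does not affect coherence. Here $f\colon\hP^n_\X\to\X$ is the projection. The closed subscheme $X'$ is smooth over a finite extension $F$ of $k((t))$, and $T'$ has strict normal crossings over $F$.

By the projection formula and localization triangles, it is enough to show that $\Gamma_Wf^!a^!D$ is coherent for $W$ closed and smooth over $F$. Lift $F/k((t))$ to $h\colon\fE'\to\fE$, a composite of two finite maps as in \ref{facts}(e). Locally, lift $W$ to a smooth $g\colon\mathfrak W\to\fE'$, and lift its immersion to an $\fE$-morphism $u$. Then $\Gamma_Wf^!a^!D=u_+g^!h^!D$, which is coherent by \ref{facts}(a),(e).
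\end{proof}

This answers the question of \cite[13.3.5]{Car21} in the negative. The same module shows that the devissage in isocrystals of \cite[14.1.11]{Car21} cannot hold on every frame. This is why we proved \ref{chart} independently.

\end{document}
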